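\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Dop}{\mathcal{D}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\As}{\mathbb{A}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}

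\title[The Far-Field of a Dislocation in a Multilattice]{The Complete Elastic Far-Field of a Dislocation in a Multilattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, to every order, the far-field of a straight dislocation of arbitrary character in a stable multilattice. Every atomistic equilibrium whose elastic strain is small at infinity is a homogeneous deformation plus a line-defect field of linear elasticity plus an asymptotic series in $r^{-k}\log^j r$, $j\le k$. No finite-energy hypothesis is needed. Each order of the series carries six free coefficients, and all their values occur. The coefficient of the highest logarithm obeys an explicit recursion in the second- and third-order elastic constants and is generically non-zero. In particular, we find the exact leading term of the core corrector of Olson, Ortner, Wang and Zhang, and show that their decay rate and cell-size error are optimal, logarithm included.
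\end{abstract}

\maketitle

\section{Introduction}

An atomistic simulation of a dislocation replaces the surrounding crystal by a boundary condition, so its accuracy is limited by what is known about the far-field. Ehrlacher, Ortner and Shapeev \cite{EOS} split the equilibrium displacement in a Bravais lattice into a predictor, taken from linear elasticity, and a core corrector of finite energy. They showed that the strain of the corrector is $O(r^{-2}\log r)$ at distance $r$ from the core. Building on \cite{OO}, Olson, Ortner, Wang and Zhang \cite{OOWZ} proved the same bound for the strain and the shifts in a multilattice. They stated bounds on higher differences as a remark, without a full proof.

More is known for Bravais lattices. Braun, Buze and Ortner \cite{BBO} improved the decay for anti-plane screw dislocations by using symmetry. For point-symmetric potentials, Braun, Hudson and Ortner \cite{BHO} obtained expansions of arbitrary order for point defects and screw dislocations, and remarked that the logarithms in their estimates appear to be intrinsic. Wei, Braun, Wang and Zhang \cite{WBWZ} state such an expansion for in-plane edge dislocations, and Braun and Hudson \cite{BH} identified the line force that a predictor must carry in a stressed crystal. The expansion theorems in \cite{BHO,WBWZ} assume a finite-energy corrector and bound the remainder from above.

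We treat edge, screw and mixed dislocations in arbitrary stable multilattices, without any symmetry, and prove the following.
\begin{enumerate}
\item An equilibrium with small strain at infinity has an expansion to all orders (Theorems \ref{thm:limit} and \ref{thm:main}). Finite energy of the corrector is a conclusion.
\item Conversely, every truncated expansion is realised by a far-field equilibrium.
\item After order $k$ the strain remainder has size exactly $r^{-k-2}\log^{k+1}r$, unless an explicit vector $a_{k+1}\in\R^6$ vanishes. This vector does not depend on the core and is generically non-zero.
\item Under the hypotheses of \cite{OOWZ}, the corrector strain is either comparable to $r^{-2}\log r$ in every direction or is $O(r^{-2})$, according to whether $a_1\neq0$ or $a_1=0$ (Corollary \ref{cor:source}).
\end{enumerate}

The idea of a hierarchy of continuum correctors with free multipoles comes from \cite{BBO,BHO}, and the change of variables near the slip plane from \cite{EOS}. Our proof uses no lattice Green's function. We regard the dislocated crystal as a flat surface on which lattice translations commute, and pass from the lattice equations to a perturbation of Stroh's first-order system \cite{Stroh,Ting}. That system is analysed by hole filling \cite{Widman} and by weighted estimates in the manner of Kondrat'ev \cite{Kon}. Second-order corrections to dislocation fields have a long history in continuum elasticity; see \cite{SH,Willis}.

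\subsection{Outline}
Section \ref{sec:model} contains the model and the main results. Section \ref{sec:appl} derives cell-size estimates and shows that the logarithms do occur, and Section \ref{sec:concl} concludes. The predictors are constructed in Section \ref{sec:pred}, and the main results are proved in Section \ref{sec:reg}.

\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Decay estimates are meant for large $r$, and $\eps>0$ in an exponent is arbitrary. Constants may depend on $\eps$, on the order of the expansion, on the model and on the equilibrium considered, but not on the position or on a running radius $R$. The columns of $F\in\R^{3\times2}$ are $F_1,F_2$, and $B_R$ is the disc of radius $R$ about the origin.

\section{Model Problem and Main Results}\label{sec:model}

\subsection{Kinematics}
We use the model of \cite{OOWZ}, with the origin at the core. The set $\Lambda$ of sites is a translate of a lattice $\Lambda_0=\mm_1\Z+\mm_2\Z\subset\R^2$, and no site lies on the $x_1$-axis. Each site carries $S\ge1$ atoms, and a displacement is a family $v=(v_\alpha)_{0\le\alpha<S}$ of maps $\Lambda\to\R^3$. Its shifts are $v_\alpha-v_0$. For a finite set $\Rc$ of triples $(\rho\alpha\beta)$ with $\rho\in\Lambda_0$, let
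\[
Dv(\ell)=\big(v_\beta(\ell+\rho)-v_\alpha(\ell)\big)_{(\rho\alpha\beta)\in\Rc}\in\mathbb G:=(\R^3)^{\Rc}.
\]
We assume that $\Rc$ contains all $(0\alpha\beta)$ with $\alpha\ne\beta$ and all $(\mm_i\alpha\alpha)$. This is no restriction if $Dv=0$ forces $v$ to be constant, as in \cite{OOWZ}: adding the missing triples then gives an equivalent norm $\|Dv\|_{\ell^2}$.

\subsection{Energy}
Let $V:\mathbb G\to\R$ be the site potential. For $F\in\R^{3\times2}$ and shifts $p=(p_\alpha)$ with $p_0=0$, put
\[
\Pi(F,p)=(F\rho+p_\beta-p_\alpha)_{(\rho\alpha\beta)\in\Rc},\qquad W=V\circ\Pi .
\]

\begin{assumption}\label{ass}
$V$ is $C^3$ near $0$, $\partial_pW(0,0)=0$, and $\Hs:=\nabla^2V(0)$ satisfies
$\sum_\ell \Hs Dv\cdot Dv\ge\gamma_{\rm a}\sum_\ell|Dv|^2$ for some $\gamma_{\rm a}>0$ and all finitely supported $v$.
\end{assumption}

This is assumed throughout. Testing with slowly varying waves gives
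$\nabla^2W(0)[(a\otimes \nu,p)]^2\gtrsim|a|^2|\nu|^2+|p|^2$; see also \cite{OO}. So for small $F$ the equation $\partial_pW(F,p)=0$ has a unique small solution $p(F)$. We set $\bar W(F)=W(F,p(F))$. The tensor $\mathbb C=\nabla^2\bar W(0)$ satisfies the Legendre--Hadamard condition.

\subsection{Slip and Far-Field Equilibria}
The Burgers vector is $\mb=(\mb_1,0,\mb_3)$, with $\mb_{12}=(\mb_1,0)\in\Lambda_0$, and the cut is $\Gamma=[0,\infty)\times\{0\}$. Let $n=n(\ell,\rho)$ be $1$ if the segment from $\ell$ to $\ell+\rho$ crosses $\Gamma$ downwards, $-1$ if it crosses upwards, and $0$ otherwise. As in \cite{OOWZ}, $n$ is set to $0$ at finitely many sites near the core. Put $\tau_\rho\ell=\ell+\rho-n\mb_{12}$ and
\[
\Dt_{\rho\alpha\beta}v=v_\beta\circ\tau_\rho-v_\alpha,\qquad
\Dt_\rho v=v\circ\tau_\rho-v,\qquad \dd v=(\Dt_{\mm_1}v,\Dt_{\mm_2}v).
\]
The \emph{elastic strain} of a total displacement $w$ is $g=g[w]=(\Dt_{\rho\alpha\beta}w-n\mb)_{(\rho\alpha\beta)\in\Rc}$. For $\sigma:\Lambda\to\mathbb G$ and $h:\Lambda\to\R^3$ we write $\Div\sigma=h$ if
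\begin{equation}\label{eq:div}
\sum_\ell\big(\sigma\cdot\Dt\varphi+h\cdot\varphi_0\big)=0
\end{equation}
for all finitely supported displacements $\varphi$ that vanish on some fixed disc. We call $w$ a \emph{far-field equilibrium} if
\begin{equation}\label{eq:equil}
\Div\nabla V(g[w])=0 .
\end{equation}
Nothing is assumed in the core.

In \cite{OOWZ} one writes $w=u^0+u$ with a predictor $u^0$ of strain $e=g[u^0]$. Slip invariance turns the energy into $\mathcal E^{\rm a}(u)=\sum_\ell\big(V(e+\Dt u)-V(e)\big)$, defined for $\|u\|:=\|\Dt u\|_{\ell^2}<\infty$. Each critical point $u^\infty$ therefore gives a far-field equilibrium $u^0+u^\infty$ with $g\to0$.

The following coordinates remove the cut. On $M=\{X=r(\cos\theta,\sin\theta):r>R_0\}$, with $R_0$ large, let
\[
x=\zeta(X)=X-\kappa\theta e_1,\qquad \kappa=\mb_1/2\pi .
\]
The local branches of $\zeta$ are charts of $M$, and they differ by multiples of $\mb_{12}$. Using the branch $0<\theta<2\pi$, we identify a distant site $\ell$ with $X=\zeta^{-1}(\ell)=\ell+O(1)$. Then $\tau_\rho$ is translation by $\rho$ in any chart. In particular it extends to all distant points of $M$ and to $\rho\in\R^2$, and these maps commute. Their generators are
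\begin{equation}\label{eq:Z}
Z_i=\frac{\partial}{\partial x_i}=\partial_i+\frac{\kappa\,\partial_i\theta}{1-\kappa\,\partial_1\theta}\,\partial_1,\qquad \partial_i=\frac{\partial}{\partial X_i}.
\end{equation}
A multivalued field has \emph{jump} $j$ if it increases by the constant $j$ when $\theta$ increases by $2\pi$. If $w$ is continued with jump $\mb$, then $g[w]=Dw$ in every chart.

\subsection{Continuum Predictors}
Let $\Sigma=\nabla\bar W(F)-\nabla\bar W(0)$. By the Legendre--Hadamard condition, $F\mapsto y=(F_1,\Sigma_2)\in\R^6$ is invertible near $0$. Define
\[
\mathcal N(y)=(F_2,-\Sigma_1)=Ny+\tfrac12N'[y,y]+o(|y|^2).
\]
Here $N$ is Stroh's matrix, and $N'$ is determined by $\mathbb C$ and $\nabla^3\bar W(0)$. If $Ny=\lambda y$ with $\lambda$ real, the linearised relations give $F=F_1\otimes(1,\lambda)$ and $\mathbb C[F,F]=0$, so $y=0$. Hence
\[
z=X_1I+X_2N
\]
is invertible for $X\ne0$, and $\Dop=\partial_2-N\partial_1$ is elliptic and annihilates all powers of $z$. Put
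\[
\omega(\theta)=z^{-1}\partial_\theta z,\qquad J=\frac1{2\pi}\int_0^{2\pi}\omega\,d\theta,\qquad \log z=I\log r+\int_0^\theta\omega .
\]
For a non-real scalar in place of $N$ we would have $J=\pm i$. By the holomorphic functional calculus, $J^2=-I$. All these matrices commute. We also need the injective linear map
\[
\mP:\R^6\to\mathbb G,\qquad \mP y=\Pi\big(F,p'(0)F\big)\quad\text{where } y=(F_1,(\mathbb CF)_2).
\]

The linear elastic field with Burgers vector $\mb$ and line force $\mf\in\R^3$, together with its stress function, is
\[
\eta_0=(U_0,\psi_0)=(\log z)\,a_0,\qquad a_0=\tfrac1{2\pi}J^{-1}(\mb,\mf).
\]
It has jump $(\mb,\mf)$. For $k\ge1$ define $a_k\in\R^6$ by
\begin{equation}\label{eq:rec}
a_k=\kappa Ja_{k-1}-\frac{J}{4\pi}\sum_{i+j=k-1}\int_{r=1}z^{k-1}N'\big[z^{-i-1}a_i,\,z^{-j-1}a_j\big]\,d\theta .
\end{equation}
Let $\Pc_{m,q}$ be the space of functions $r^{-m}\sum_{j=0}^q\phi_j(\theta)\log^jr$ with smooth $2\pi$-periodic $\phi_j$.

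\begin{proposition}[Predictors]\label{prop:pred}
Let $k\ge0$ and let $V$ be $C^{k+3}$ near $0$. For $\mf\in\R^3$ and $c_1,\dots,c_k\in\R^6$, the construction of Section \ref{sec:pred} gives $U_j\in\Pc_{j,j}$ $(1\le j\le k)$ and shifts $p_j\in\Pc_{j+1,j}$ $(0\le j\le k)$. They are independent of $k$ and polynomial in $\mf,c_1,\dots,c_j$. Let
\[
w^k_\alpha=\sum_{j=0}^k(U_j+p_{j,\alpha}),\qquad g^k=g[w^k].
\]
Then $g^k$ has an asymptotic expansion, differentiable term by term, with terms in $\Pc_{m,m-1}$, $m\ge1$. Moreover:
\begin{enumerate}
\item[(i)] $\Div(\nabla V(g^k)+f^k)=h^k$, where $r^{-1}|f^k|+|\dd f^k|+|h^k|\lesssim r^{-k-3+\eps}$.
\item[(ii)] $g^0=\mP z^{-1}a_0+O(r^{-2})$, and for $1\le j\le k$,
\[
g^j-g^{j-1}=\mP z^{-j-1}a_j\log^jr+O(r^{-j-1}\log^{j-1}r).
\]
\item[(iii)] Adding $\mf'$ to $\mf$ changes $g^k$ by $\frac1{2\pi}\mP z^{-1}J^{-1}(0,\mf')+O(r^{-2+\eps})$. Adding $c$ to $c_j$ changes it by $-j\,\mP z^{-j-1}c+O(r^{-j-2+\eps})$.
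\end{enumerate}
\end{proposition}

\subsection{Main Results}

\begin{theorem}[Homogeneous limit]\label{thm:limit}
There is $\eps_0>0$, depending only on the model, with the following property. If $w$ is a far-field equilibrium with $\limsup_{r\to\infty}|g|\le\eps_0$, then
\[
|g-g_\infty|\lesssim r^{-\delta},\qquad g_\infty=\Pi(F,p(F)),
\]
for some $F\in\R^{3\times2}$ and $\delta>0$.
\end{theorem}

For small $\eps_0$ the potential $V(g_\infty+\cdot)$ again satisfies Assumption \ref{ass}. The field $w-F\ell-p(F)$ is a far-field equilibrium for it, with strain $g-g_\infty$, if the jump $\mb$ is replaced by $\mb+F\mb_{12}$ and $\mb_{12}$ is kept. Our proofs never use a relation between $\mb$ and $\mb_{12}$. So there is no loss in assuming $g\to0$ from now on.

\begin{theorem}[Complete expansion]\label{thm:main}
Let $k\ge0$ and let $V$ be $C^{k+3}$ near $0$.
\begin{enumerate}
\item[(i)] For every far-field equilibrium $w$ with $g\to0$ there are unique $\mf,c_1,\dots,c_k$ such that
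\begin{equation}\label{eq:main}
|g-g^k|\lesssim r^{-k-2+\eps}.
\end{equation}
Also $|w-w^k-w_\infty|\lesssim r^{-k-1+\eps}$ for a constant $w_\infty\in\R^3$.
\item[(ii)] If $V$ is $C^{k+j+4}$ near $0$, where $j\ge0$, then $|\dd^j(g-g^k)|\lesssim r^{-k-j-2}\log^{k+1}r$ and
\begin{equation}\label{eq:sharp}
g-g^k=\mP z^{-k-2}a_{k+1}\log^{k+1}r+O(r^{-k-2}\log^kr).
\end{equation}
In particular, $|g-g^k|\simeq r^{-k-2}\log^{k+1}r$ if $a_{k+1}\ne0$.
\item[(iii)] Every choice of $\mf,c_1,\dots,c_k$ arises from a far-field equilibrium with $g\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Idea of the proof]
A smooth interpolant of $w-w^k$ and a stress function together solve $\Dop\eta=0$ up to an error that decays faster than $g-g^k$. This improves the decay in small steps. At each integer rate a multipole $z^{-j}$ may appear, and it is absorbed by changing $\mf$ or $c_{j-1}$. Part (iii) follows from the dual estimate. See Section \ref{sec:reg}.
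\end{proof}

If the forces also balance at every site of the core, then
\begin{equation}\label{eq:force}
\mf=\mb_1\nabla\bar W(0)e_2 .
\end{equation}
For Bravais lattices this is the condition of Braun and Hudson \cite{BH}; Appendix \ref{app} adapts their computation. So $\mf$ and all the $a_k$ are known in advance, and $\mf=0$ in a stress-free crystal. By \eqref{eq:main} with $k=0$, the corrector $w-w^0$ always has finite energy.

The predictor $u^0$ of \cite{OOWZ} consists, far from the core, of the displacement $U_0(X)$ with $\mf=0$ and of shifts that are a fixed linear function of $ZU_0$. (We normalise $\zeta$ as in \cite{EOS}.) What follows holds for any predictor of this form, with any line force.

\begin{corollary}[The core corrector]\label{cor:source}
Let $V\in C^4$, and let $u^\infty$ be a finite-energy critical point of $\mathcal E^{\rm a}$, with displacement $U^\infty=u_0^\infty$ and shifts $p^\infty$. There is a smooth periodic function $\Phi$ such that
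\begin{equation}\label{eq:corrector}
\Dt u^\infty=\mP z^{-2}a_1\log r+r^{-2}\Phi(\theta)+O(r^{-3+\eps}).
\end{equation}
Consequently,
\[
|\dd U^\infty|+|p^\infty|\simeq|\ell|^{-2}\log|\ell|\quad\text{if }a_1\ne0,\qquad
|\dd U^\infty|+|p^\infty|\lesssim|\ell|^{-2}\quad\text{if }a_1=0 .
\]
If $V\in C^{j+4}$, then $|\dd^{j+1}U^\infty|+|\dd^jp^\infty|\lesssim|\ell|^{-j-2}\log|\ell|$.
\end{corollary}

The last assertion gives the higher-order bounds anticipated in \cite{OOWZ}, for all $j$, with differences across the cut taken by $\Dt$.

\begin{remark}
The term $\kappa Ja_{k-1}$ in \eqref{eq:rec} is geometric. For a quadratic potential it gives $a_k=(\kappa J)^ka_0$, so an edge component produces all the logarithms even in a harmonic crystal. We see no counterpart of this term in the first-order source displayed in \cite{WBWZ}, which vanishes for quadratic potentials. Our proofs do not rely on that paper.
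\end{remark}

\section{Applications and Examples}\label{sec:appl}

\subsection{Cell-size errors}
Let $u^\infty$ be as in Corollary \ref{cor:source} and $w=u^0+u^\infty$. As in \cite{OOWZ}, call $w$ \emph{strongly stable} if $\sum\nabla^2V(g)\Dt v\cdot\Dt v\gtrsim\|v\|^2$ for all $v$ of finite energy. For a compact set $\mathcal C\subset(\R^6)^k$ put
\[
\mathcal T_R=\{w^k(c)+v:\ c\in\mathcal C,\ v=0\text{ outside }B_R\}.
\]
Here $\mf$ is the line force of $w$, and $w^k$ is extended by zero into the core.

\begin{theorem}\label{thm:cell}
\textup{(i)} If $a_1\ne0$, every $u_R$ vanishing outside $B_R$ satisfies $\|u_R-u^\infty\|\gtrsim R^{-1}\log R$.

\textup{(ii)} Let $w$ be strongly stable, $\eps_1>0$ small and $R$ large. In both cases below, the energy has a minimiser $w_R$ among the elements of $\mathcal T_R$ within distance $\eps_1$ of $w$, and
\[
\|w_R-w\|\lesssim
\begin{cases}
R^{-1}&\text{if }k=1\text{ and }\mathcal C=\{0\},\\
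R^{-k-1}\log^{k+1}R&\text{if }V\in C^{k+4}\text{ and }\mathcal C\text{ contains the coefficients of }w.
\end{cases}
\]
\end{theorem}

So the rate $R^{-1}\log R$ of \cite{OOWZ} is optimal for their predictor when $a_1\neq0$. Clamping to $w^1$ with $c_1=0$, which needs no information about the core, removes the logarithm. The second scheme is a flexible boundary condition in the sense of \cite{Sinclair}; compare \cite{WBWZ} for Bravais lattices.

\begin{proof}
For (i), sum the square of \eqref{eq:corrector} over $|\ell|>2R$.

For (ii), note that
\[
\mathcal E^{\rm a}(u^\infty+v)-\mathcal E^{\rm a}(u^\infty)=\sum_\ell\big(V(g+\Dt v)-V(g)-\nabla V(g)\cdot\Dt v\big)\simeq\|v\|^2
\quad\text{if }\|v\|\le\eps_1 .
\]
The admissible set is compact. So if it is non-empty, a minimiser exists and $\|w_R-w\|\lesssim{\rm dist}(w,\mathcal T_R)$. By Theorem \ref{thm:main} and Proposition \ref{prop:pred}(iii), there is $c\in\mathcal C$ for which $v=w-w^k(c)$ satisfies $|\Dt v|\lesssim r^{-s}\log^qr$. Here $(s,q)=(2,0)$ in the first case and $(s,q)=(k+2,k+1)$ in the second. Summing along paths gives $|v-v_\infty|\lesssim r^{1-s}\log^qr$ for a constant $v_\infty$. Cutting off $v-v_\infty$ between the radii $R/2$ and $R$ gives ${\rm dist}(w,\mathcal T_R)\lesssim R^{1-s}\log^qR$.
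\end{proof}

\subsection{The logarithms are generic}
Suppose that the crystal is stress-free and $\bar W(F)=W_3(I+(F\,|\,0))$ for a frame-indifferent energy $W_3$ on $\R^{3\times3}$. Let $\mf=0$. Then the $a_k$ are functions of the second- and third-order elastic constants of $W_3$, that is, of its Taylor coefficients in the Green strain. Let $\mathcal O$ be the convex open set of these constants for which $\mathbb C$ satisfies the Legendre--Hadamard condition.

\begin{proposition}\label{prop:generic}
Let $\mb\ne0$. For almost every point of $\mathcal O$, all $a_k$ are non-zero. If $\mb_1\ne0$, the same holds within every crystal symmetry class, for every orientation.
\end{proposition}

\begin{proof}
Each $a_k$ is real-analytic on $\mathcal O$, and a symmetry class is a linear subspace containing the isotropic constants. So it suffices to give one example in each case.

Let $W_3(\mathsf F)=\frac12|\mathsf F|^2-\det\mathsf F$. This energy is isotropic, frame-indifferent and stress-free. The corresponding $\bar W$ is quadratic, with $\mathbb C[a\otimes\nu]^2=|a|^2|\nu|^2$. Thus $N'=0$, and $a_k=(\kappa J)^ka_0\ne0$ if $\mb_1\ne0$.

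If $\mb_1=0$, add $\frac\mu6(\mathsf Fe_1\cdot\mathsf Fe_3)^3$ with $\mu\ne0$. The anti-plane component decouples, with energy
\begin{equation}\label{eq:antiplane}
\tfrac12(F_{31}^2+F_{32}^2)+\tfrac\mu6F_{31}^3 .
\end{equation}
Identify the anti-plane part of $y$ with the complex number $F_{31}-\mathrm i\Sigma_{32}$. Then $N=J=\mathrm i$ and $N'[y,y']=\mathrm i\mu\,{\rm Re}\,y\,{\rm Re}\,y'$. Expand the real parts in \eqref{eq:rec}. The only terms with non-zero mean are the two multiples of $a_{k-1}\bar a_0$, and
\begin{equation}\label{eq:screw}
a_k=\tfrac\mu4\bar a_0a_{k-1}=\big(\tfrac\mu4\bar a_0\big)^ka_0\ne0,\qquad a_0=\mb_3/2\pi\mathrm i. \qedhere
\end{equation}
\end{proof}

\subsection{An example on the whole lattice}
Corollary \ref{cor:source}, like the theorem of \cite{OOWZ}, presupposes a critical point. We now exhibit one with all $a_k\ne0$; for more general existence results on screw dislocations see \cite{HO}.

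Let $S=1$, $\Lambda=\Z^2+(\frac12,\frac12)$, $\Rc=\{e_1,e_2\}$ and $\mb=e_3$. Let $V$ be the sum of two parts. The first is a smooth compactly supported function of the in-plane components, equal near $0$ to half their squared norm. The second is $\Psi_1(g_1)+\Psi_2(g_2)$, where $g_i$ is the anti-plane component on the bond $e_i$. The $\Psi_i$ are smooth and $1$-periodic, with
\[
\Psi_1(s)=\tfrac12s^2+\tfrac\mu6s^3,\qquad\Psi_2(s)=\tfrac12s^2\qquad\text{for }|s|\le\tfrac25 .
\]
This potential is slip invariant, is stable and has bounded derivatives.

Let $G$ be the potential kernel of the dual lattice $\Z^2$, so that $\Delta G=\delta_0$ and $|DG|\lesssim r^{-1}$ \cite{LL}. Its differences equal $\pm\frac14$ on the bonds at the origin, and so are bounded by $\frac14$ by the maximum principle. The rotated gradient $g^*$ of $G$ is divergence-free and has circulation $1$ about the origin. Up to integers on finitely many bonds, it is the strain of an anti-plane displacement $w^*$. For anti-plane $v$ with $\|Dv\|_{\ell^2}\le\frac1{10}$, the field $w^*+v$ is in equilibrium at every site if
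\[
\sum_\ell Dv\cdot D\varphi=-\frac\mu2\sum_\ell(g_1^*+D_{e_1}v)^2D_{e_1}\varphi\qquad\text{for all }\varphi .
\]
Since $(g_1^*)^2\in\ell^2$, the contraction principle gives a solution for small $\mu\ne0$. It is strongly stable because $\Psi_i''>0$ on $[-\frac25,\frac25]$. By Theorem \ref{thm:main} and \eqref{eq:force}, it differs from $u^0$ by a finite-energy corrector. Its anti-plane Cauchy--Born energy is \eqref{eq:antiplane}, so \eqref{eq:screw} applies. Hence the logarithm in the main theorem of \cite{OOWZ} cannot be removed, and the powers in Theorem \ref{thm:main}(ii) cannot be lowered for any $k$.

\section{Conclusion}\label{sec:concl}
Far-field equilibria of small strain are classified, to any algebraic order, by a homogeneous strain, a line force and six multipole coefficients per order. The highest logarithm at each order is fixed by continuum elasticity up to cubic terms. The series is asymptotic, and we make no claim about its convergence. We also do not prove that a general potential admits a dislocation in equilibrium at every site, core included.

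\section{Proofs: The Predictors}\label{sec:pred}

For a smooth field $\sigma:M\to\mathbb G$ and $1\le\gamma<S$ define
\[
\Sigma[\sigma]=\sum_{(\rho\alpha\beta)}\int_0^1\sigma_{\rho\alpha\beta}\circ\tau_{-s\rho}\,ds\otimes\rho,\qquad
Q_\gamma[\sigma]=\sum_{(\rho\alpha\gamma)}\sigma_{\rho\alpha\gamma}\circ\tau_{-\rho}-\sum_{(\rho\gamma\beta)}\sigma_{\rho\gamma\beta},
\]
where $\gamma$ is not summed. Write $\varphi$ in \eqref{eq:div} in terms of $\varphi_0$ and its shifts. This shows that $\Div\sigma=h$ means
\begin{equation}\label{eq:pointwise}
\sum_{(\rho\alpha\beta)}(\sigma_{\rho\alpha\beta}-\sigma_{\rho\alpha\beta}\circ\tau_{-\rho})=h,\qquad Q[\sigma]=0
\end{equation}
at all distant sites. For smooth $\sigma$, the first sum equals $Z_1\Sigma_1+Z_2\Sigma_2$. Since $\partial_pW(0,0)=0$, we have $\Div\nabla V(0)=0$.

\subsection{The formal equation}
Replace $V$ by its Taylor polynomial $V^*$ of degree $k+2$. Let $w_\alpha=U+p_\alpha$, $F=ZU$, $\xi=(F,p)$ and $\sigma=\nabla V^*(g)-\nabla V(0)$. We look for $U$, $p$ and a stress function $\psi$ with
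\begin{equation}\label{eq:formalsys}
Q[\sigma]=0,\qquad Z_1\psi=\Sigma_2[\sigma],\qquad Z_2\psi=-\Sigma_1[\sigma].
\end{equation}

Expanding each translation as $\exp(\rho\cdot Z)$ turns $g$, $\Sigma$ and $Q$ into formal series in the variables $Z^\nu\xi$. Give $Z^\nu\xi$ the weight $1+|\nu|$. Terms of weight at most $d$ involve only derivatives of $V$ of order at most $d+1$. If all monomials containing a derivative are dropped, $g$ becomes $\Pi\xi$ and $(\Sigma,Q)$ becomes the Taylor polynomial of $\nabla W(\xi)-\nabla W(0)$.

The substitution $\xi\mapsto(y,Q)$, with $y=(F_1,\Sigma_2)$, has an invertible part of weight one by Assumption \ref{ass}. It can therefore be inverted weight by weight. Setting $Q=0$ expresses $\xi$, and then $(F_2,-\Sigma_1)$, as formal series in the $Z^\nu y$:
\[
\xi=\Xi(y),\qquad(F_2,-\Sigma_1)=\mathfrak N(y).
\]
The weight-one part of $\Pi\Xi(y)$ is $\mP y$. For $k\ge1$,
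\begin{equation}\label{eq:frakN}
\mathfrak N(y)=Ny+\tfrac12N'[y,y]+B_1Z_1y+B_2Z_2y+(\text{weight}\ge3)
\end{equation}
with constant matrices $B_i$. For $k=0$ we only need the term $Ny$. Thus \eqref{eq:formalsys} holds if $\eta=(U,\psi)$ solves $Z_2\eta=\mathfrak N(Z_1\eta)$ and $p$ is the shift part of $\Xi(Z_1\eta)$. Now $\partial_2\theta\,I-\partial_1\theta\,N=r^{-2}z$. So by \eqref{eq:Z} the equation for $\eta$ reads
\begin{equation}\label{eq:formal}
\Dop\eta=-\frac{\kappa\,r^{-2}z}{1-\kappa\,\partial_1\theta}\,\partial_1\eta+\mathfrak N(Z_1\eta)-NZ_1\eta .
\end{equation}

\subsection{Solution order by order}
Let $\Fc_d$ be the space of formal sums $\sum_{m\ge d}h_m$ with $h_m\in\Pc_{m,m-d}$, and call $m$ the degree of $h_m$. Then
\[
\Fc_{d+1}\subset\Fc_d,\qquad\Fc_d\,\Fc_{d'}\subset\Fc_{d+d'},\qquad Z_i\Fc_d\subset\Fc_{d+1}.
\]
We seek $\eta=\sum_{j\ge0}\eta_j$ with $\eta_j\in\Pc_{j,j}$ for $j\ge1$. Then $Z_1\eta\in\Fc_1$, a monomial of weight $d$ lies in $\Fc_d$, and the right-hand side of \eqref{eq:formal} lies in $\Fc_2$. Its term of degree $j+1$ is some $S_j\in\Pc_{j+1,j-1}$ that depends only on $\eta_0,\dots,\eta_{j-1}$. We have $\Dop\eta_0=0$, and must solve $\Dop\eta_j=S_j$ for $j\ge1$.

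Put $\lambda=\log r$ and $\eta_j=z^{-j}C(\lambda,\theta)$. Since $\partial_2\lambda\,I-\partial_1\lambda\,N=-r^{-2}\partial_\theta z$, the equation becomes
\[
\partial_\theta C-\omega\,\partial_\lambda C=r^2z^{j-1}S_j=:\sum_{i=0}^{j-1}s_i(\theta)\lambda^i .
\]
For $C=\sum_{i=0}^jC_i(\theta)\lambda^i$, this says that $C_j$ is constant and
\[
C_i'=(i+1)\,\omega C_{i+1}+s_i,\qquad i=j-1,\dots,0 .
\]
A periodic $C_i$ exists if and only if the right-hand side has mean zero. Since $\omega$ has the invertible mean $J$, this condition fixes the additive constant in $C_{i+1}$. Only the mean of $C_0$ stays free, and we call it $c_j$. This defines $\eta_j=(U_j,\psi_j)$. We let $p_j$ be the shift part of the term of degree $j+1$ in $\Xi(Z_1\eta)$.

\subsection{Proof of Proposition \ref{prop:pred}}
By Taylor's theorem, $g^k$ has a differentiable asymptotic expansion in $\Fc_1$. Up to degree $k+1$ it agrees with the strain of the formal solution. The term of degree $j+1$ of that strain is $\mP\partial_1\eta_j$ plus an element of $\Pc_{j+1,j-1}$ determined by $\eta_0,\dots,\eta_{j-1}$. Changing $c_j$ by $c$ leaves $\eta_0,\dots,\eta_{j-1}$ alone and adds $z^{-j}c$ to $\eta_j$. This proves (iii), the change of $\mf$ being analogous.

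For (ii), the expansion of $g^0$ contains no logarithms, and the term of degree $j+1$ of $g^{j-1}$ lies in $\Pc_{j+1,j-1}$. The coefficient of $\log^jr$ in $\partial_1\eta_j$ is $y_j=z^{-j-1}a_j$ with $a_j=-jC_j$, and $y_0=z^{-1}a_0$. It remains to show that these $a_j$ satisfy \eqref{eq:rec}. The solvability condition for $C_{j-1}$ is
\begin{equation}\label{eq:solv}
2\pi Ja_j=\int_0^{2\pi}s_{j-1}\,d\theta .
\end{equation}
Elements of $\Fc_3$ do not contribute to $s_{j-1}$. So \eqref{eq:frakN} and \eqref{eq:formal} give, on $r=1$,
\[
s_{j-1}=-\kappa a_{j-1}+\tfrac12\sum_{i+i'=j-1}z^{j-1}N'[y_i,y_{i'}]+z^{j-1}(B_1\partial_1+B_2\partial_2)y_{j-1}.
\]
The last term has mean zero. Indeed, $\partial_iy_{j-1}=\partial_1^j(z^{-1})b_i$ for constant vectors $b_i$. If $H$ is homogeneous of degree $-1$, then $\int_{r=1}\partial_1H\,d\theta=0$, by the divergence theorem on an annulus. We may therefore move all $j$ derivatives onto the polynomial $z^{j-1}$, which they annihilate. Now \eqref{eq:solv} and $J^{-1}=-J$ give \eqref{eq:rec}.

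For (i), evaluate \eqref{eq:formalsys} at $w^k$ and $\psi=\sum_{j\le k}\psi_j$. All terms of degree at most $k+1$ cancel. So the errors are $O(r^{-k-2+\eps})$, and their first derivatives are $O(r^{-k-3+\eps})$. This remains true with $V$ in place of $V^*$, because $|g^k|\lesssim r^{-1}$, $|\nabla g^k|\lesssim r^{-2}$ and $\nabla^i(V-V^*)(g)=O(|g|^{k+3-i})$ for $i=1,2$. As $Z_1$ and $Z_2$ commute,
\[
h^k:=Z_1\Sigma_1+Z_2\Sigma_2=O(r^{-k-3+\eps}).
\]
Let $f^k_{00\gamma}=-Q_\gamma$ and let the other components of $f^k$ vanish. Then (i) follows from \eqref{eq:pointwise}. \qed

\section{Proofs: Regularity}\label{sec:reg}

We regard lattice functions as constant on the lattice cells of $M$. Let $[h]_R$ and $[h]_R^*$ be the $L^2$ norms of $h$ on $A_R=\{R<r<2R\}$ and on $\{R/2<r<4R\}$. Let
\[
\|h\|_t=\|r^{t-1}h\|_{L^2},
\]
or $\||\ell|^{t-1}h\|_{\ell^2}$ for a lattice function, and write $h\in\Lc_t$ if this norm is finite outside some disc. Thus $r^{-j}\in\Lc_t$ if and only if $t<j$, and $\|\cdot\|_{2-t}$ is dual to $\|\cdot\|_t$. Estimates on the $A_R$ give weighted estimates on summing over dyadic $R$. We write $|h|_{\rm loc}$ for the sum of $|h|$ over the sites within a fixed distance. That distance may grow from line to line.

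Let $\phi$ be the bilinear nodal basis function of $\Lambda_0$, convolved with an even mollifier. Define $Iv(x)=\sum_\ell\phi(x-\ell)v(\ell)$ in each chart. This is a smooth function on the distant part of $M$. The operator $I$ commutes with $\tau_\rho$ for $\rho\in\Lambda_0$ and reproduces affine functions. So, at points within a bounded distance of $\ell$,
\begin{equation}\label{eq:interp}
|Iv-v(\ell)|+|ZIv|\lesssim|\dd v|_{\rm loc},\qquad|\rho\cdot ZIv-\Dt_\rho v(\ell)|\lesssim|\dd^2v|_{\rm loc}.
\end{equation}

\subsection{Linear Lattice Estimates}

\begin{lemma}\label{lem:embed}
If a lattice function satisfies $h\in\Lc_t$ and $\dd h\in\Lc_{t+1}$, then $|h|\lesssim r^{-t+\eps}$.
\end{lemma}

\begin{proof}
We have $[Ih]_R\lesssim R^{1-t}$ and $[\nabla Ih]_R\lesssim R^{-t}$. The scaled Sobolev inequality gives $\|Ih\|_{L^q(A_R)}\lesssim R^{2/q-t}$ for all $2\le q<\infty$. On the cell of $\ell$ we have $|h(\ell)-Ih|\lesssim|\dd h|_{\rm loc}\lesssim r^{-t}$. Take $q$ large.
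\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $\Div(\As\Dt v+f)=0$, where $\|\As(\ell)-\Hs\|\le\gamma_{\rm a}/2$ at all distant sites. For large $R$,
\[
[\Dt v]_R\lesssim R^{-1}[v]_R^*+[f]_R^* .
\]
This remains true if the annulus on the left is enlarged, and the one on the right is shrunk, by a bounded distance.
\end{lemma}

\begin{proof}
Cover the annulus on the left by boundedly many discs of radius $R/10$. Each doubled disc lies in a chart, where $\Dt=D$ and Assumption \ref{ass} applies. Let $\chi$ be a cut-off function for such a pair of discs, with $|\nabla\chi|\lesssim R^{-1}$, and test with $\chi^2v$. We have
\[
D(\chi v)=\chi Dv+O(R^{-1}|v|_{\rm loc}),\qquad
D(\chi^2v)=\chi D(\chi v)+O\big(R^{-1}(\chi+R^{-1})|v|_{\rm loc}\big),
\]
and $|Dv|\lesssim|v|_{\rm loc}$. Let $m$ be the $\ell^2$ norm of $R^{-1}|v|+|f|$ over a bounded neighbourhood of the doubled disc. Then
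\[
\tfrac12\gamma_{\rm a}\|D(\chi v)\|_{\ell^2}^2\le\sum\As D(\chi v)\cdot D(\chi v)\lesssim m\|D(\chi v)\|_{\ell^2}+m^2 ,
\]
which gives the claim.
\end{proof}

We can take differences of equations. If $\Div\sigma=h$ and $\mm\in\{\mm_1,\mm_2\}$, then \eqref{eq:pointwise} shows that
\begin{equation}\label{eq:diffeq}
\Div(\Dt_\mm\sigma-h')=0,
\end{equation}
where $h'_{\mm00}=h\circ\tau_\mm$ and the other components of $h'$ vanish. Also $\Dt_\mm\Dt v=\Dt\Dt_\mm v$ and $|\Dt_\mm v|\le|\Dt v|$.

\begin{lemma}[Passage to the continuum]\label{lem:transfer}
Let $\Div(\Hs\Dt v+f)=h$, with $|h|\le C_hr^{-q-1}$ and $q>1$. There is a smooth field $\eta=(Iv_0,\psi)$, where $\psi$ has a constant jump, such that for large $R$
\begin{equation}\label{eq:transfer}
[\Dop\eta]_R+[\Dt v-\mP\partial_1\eta]_R\lesssim[f]_R^*+R^{-1}[\Dt v]_R^*+C_hR^{1-q}.
\end{equation}
The norm $[\nabla\eta]_R$ is bounded by a multiple of $[\Dt v]_R$ plus the same right-hand side. The constants depend only on the model and on $q$.
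\end{lemma}

\begin{proof}
Let $\sigma=\Hs\Dt v+f$ and $m=|f|_{\rm loc}+|\dd\Dt v|_{\rm loc}$. Apply Lemma \ref{lem:cacc} to \eqref{eq:diffeq}, using only the trivial bound $|\dd f|\lesssim|f|_{\rm loc}$. This shows that $[m]_R$ is bounded by the right-hand side of \eqref{eq:transfer}.

Let $F=ZIv_0$, $p_\alpha=I(v_\alpha-v_0)$ and $\xi=(F,p)$. Both $\dd v_0$ and the shifts of $v$ are components of $\Dt v$. So \eqref{eq:interp} gives
\[
\Dt v=\Pi\xi+O(m),\qquad(\Sigma,Q):=(\Sigma[I\sigma],Q[I\sigma])=\nabla^2W(0)\xi+O(m).
\]
Applying $I$ to \eqref{eq:pointwise} gives $Z_1\Sigma_1+Z_2\Sigma_2=Ih$ and $Q=0$ at all distant points of $M$. From $Q=0$ we get $p=p'(0)F+O(m)$ and $\Sigma=\mathbb CF+O(m)$.

The one-form
\[
\Sigma_2\,dx_1-\Sigma_1\,dx_2-\Big(\int_r^\infty(1-\kappa\,\partial_1\theta)\,Ih\;r'\,dr'\Big)d\theta
\]
is closed, and its last term has size $O(C_hr^{-q})$. Let $\psi$ be a primitive, and put $m'=m+C_hr^{-q}$. Then
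\[
Z_1\eta=(F_1,(\mathbb CF)_2)+O(m'),\qquad Z_2\eta=(F_2,-(\mathbb CF)_1)+O(m').
\]
By the definitions of $N$ and $\mP$, both $Z_2\eta-NZ_1\eta$ and $\Dt v-\mP Z_1\eta$ are $O(m')$. Since $\mP$ is injective, $|Z\eta|\lesssim|\Dt v|+m'$. Finally $|Z\eta-\nabla\eta|\lesssim r^{-1}|Z\eta|$ by \eqref{eq:Z}.
\end{proof}

\subsection{Weighted Estimates for Stroh's Operator}

\begin{lemma}\label{lem:laurent}
Let $t>0$ be a non-integer, and let $\eta$ be smooth with values in $\R^6$.
\begin{enumerate}
\item[(a)] Suppose that $\eta$ is defined for large $r$ and has jump $2\pi Jd_1$. If $\nabla\eta\in\Lc_s$ for some $s>0$ and $\Dop\eta\in\Lc_t$, then there are $d_2,d_3,\ldots\in\R^6$ with
\[
\partial_1\eta-\sum_{1\le j<t}z^{-j}d_j\in\Lc_t .
\]
\item[(b)] Suppose that $t>1$, that $\eta$ is single-valued on $\R^2$ and vanishes near $0$, and that $\|\nabla\eta\|_{2-t}<\infty$. Then $\|\nabla\eta\|_{2-t}\lesssim\|\Dop\eta\|_{2-t}$.
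\end{enumerate}
\end{lemma}

\begin{proof}
By the divergence theorem, $\frac1{2\pi}Jz^{-1}$ is a fundamental solution of $\Dop$. The operator $T=\partial_1\Dop^{-1}$ is bounded on $L^2$ by Plancherel's theorem. Off the diagonal its kernel is $K(X-Y)$, with $K=-\frac1{2\pi}Jz^{-2}$. Let $m=\max(1,\lfloor t\rfloor)$. For $|Y|\le|X|/2$, Taylor's formula gives
\[
K(X-Y)=\sum_{j=2}^mz(X)^{-j}K_j(Y)+O(|Y|^{m-1}|X|^{-m-1}),\qquad K_j=-\tfrac{j-1}{2\pi}Jz^{j-2}.
\]
Put $T_tG=TG-\sum_{j=2}^mz^{-j}\int K_jG$, so that $\Dop T_tG=\partial_1G$ away from $0$. For $|Y|\ge2|X|$ the kernel of $T_t$ is $O(|X|^{-m'}|Y|^{m'-2})$, where $m'=m$ if $m\ge2$ and $m'=0$ otherwise. We use these two kernel bounds for well-separated annuli and the $L^2$ bound for neighbouring ones. For dyadic $R$ and $R'$ this gives
\[
R^{t-1}[T_tG]_R\lesssim\sum_{R'}\min\big\{(R'/R)^{m+1-t},(R/R')^{t-m'}\big\}\,R'^{\,t-1}[G]_{R'} .
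\]
Both exponents are positive, so Young's inequality yields
\begin{equation}\label{eq:Tt}
\|T_tG\|_t\lesssim\|G\|_t .
\end{equation}

(a) Subtract $(\log z)d_1$ to remove the jump, and cut off near the origin. Let $G=\Dop\eta$. The moments $\int K_jG$ converge because $j<t$. The tempered distribution $\partial_1\eta-TG$ is annihilated by $\Dop$ on $\R^2$, so it is a polynomial. It lies in $\Lc_{s'}$ for some $s'>0$, so it vanishes. Now use \eqref{eq:Tt}. If $t<1$, the term $z^{-1}d_1$ is itself in $\Lc_t$.

(b) Hardy's inequality $\|\eta\|_{1-t}\lesssim\|\nabla\eta\|_{2-t}$ allows us to cut off at infinity and assume that $\eta$ has compact support. Let $G\in C_c^\infty(\R^2\setminus\{0\})$, and let $y=T_tG$ be formed with $N^{\mathsf T}$ in place of $N$. Integration by parts gives
\[
\int\partial_1\eta\cdot G=-\int\eta\cdot(\partial_2-N^{\mathsf T}\partial_1)y=\int\Dop\eta\cdot y .
\]
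By \eqref{eq:Tt} and duality, $\|\partial_1\eta\|_{2-t}\lesssim\|\Dop\eta\|_{2-t}$. Also $\partial_2\eta=N\partial_1\eta+\Dop\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
Fix $\mm\in\{\mm_1,\mm_2\}$ and let $v_\alpha=g_{\mm\alpha\alpha}$. Then $\Dt v=\Dt_\mm g$, and
\begin{equation}\label{eq:A}
\Dt_\mm\nabla V(g)=\As\,\Dt_\mm g,\qquad\As=\int_0^1\nabla^2V(g+s\Dt_\mm g)\,ds .
\end{equation}
Far from the core, $\As=\Hs+O(\eps_0)$ and $\Div(\As\Dt v)=0$. Lemma \ref{lem:cacc} shows that $[\Dt v]_R$ is bounded. Lemma \ref{lem:transfer}, with $f=(\As-\Hs)\Dt v$ and $h=0$, gives for large $R$
\[
[\Dop\eta]_R+[\Dt v-\mP\partial_1\eta]_R\le C\eps_0[\Dt v]_R^*,\qquad[\nabla\eta]_R\le C[\Dt v]_R^*,
\]
with $C$ depending only on the model. This $\eta$ is single-valued. Indeed, let $\psi_w$ be the stress function of $\Sigma[I\nabla V(g)]$, which has a constant jump. Then $\psi=\psi_w\circ\tau_\mm-\psi_w$ up to a constant.

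Put $E(R,R')=\int_{R<r<R'}|\Dt v|^2$, for large dyadic $R\ll R'$. Interpolate between $\eta$ and its mean on $A_R$, and likewise on $A_{R'}$. This gives a field $\eta'$ that equals $\eta$ for $2R<r<R'$ and is constant for $r<R$ and for $r>2R'$. Plancherel's theorem gives $\|\nabla\eta'\|_{L^2}\le C\|\Dop\eta'\|_{L^2}$. With Poincar\'e's inequality on $A_R$ and $A_{R'}$ we obtain
\[
E(2R,R')\le C\eps_0^2E(R,2R')+CE(R/2,4R)+CE(R'/2,4R').
\]
For small $\eps_0$ the first term on the right can be absorbed, at the cost of increasing $C$. The other two terms are bounded, so $E(R,\infty)<\infty$. Letting $R'\to\infty$ then gives $E(4R,\infty)\le CE(R/2,4R)$, that is,
\[
E(4R,\infty)\le\frac C{C+1}\,E(R/2,\infty).
\]
Hence $\dd g\in\Lc_{1+2\delta}$ for some $\delta>0$. By Poincar\'e's inequality the means of $Ig$ over $A_R$ converge to some $g_\infty$, and $g-g_\infty\in\Lc_{2\delta}$. Lemma \ref{lem:embed} gives $|g-g_\infty|\lesssim r^{-\delta}$.

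Each $g_{\rho\alpha\beta}$ is a signed sum of translates of the $g_{\mm_i00}$, $g_{00\alpha}$ and $g_{00\beta}$. So $g_\infty=\Pi(F,p)$ for some small $(F,p)$. Passing to the limit in $Q[\nabla V(g)]=0$ gives $\partial_pW(F,p)=0$, so $p=p(F)$. \qed

\subsection{Proof of Theorem \ref{thm:main}(i) and (ii)}
Suppose that two sets of coefficients first differ at order $j\le k$, counting $\mf$ as order $0$. By Proposition \ref{prop:pred}(iii), their strains differ by a quantity $\simeq r^{-j-1}$. So at most one set satisfies
\begin{equation}\label{eq:weighted}
g-g^k\in\Lc_{t_*}\quad\text{for some }t_*\in(k+1,k+2).
\end{equation}
We show that such a set exists for each $t_*\in(k+1,k+2)$.

By Theorem \ref{thm:limit}, $|g|\lesssim r^{-\delta}$ for some $\delta\in(0,\frac12]$. So for any coefficients, $g-g^k\in\Lc_s$ with $s=\delta/2$. Suppose now that $g-g^k\in\Lc_s$ for some coefficients and some $0<s<t_*$. The displacement $v=w-w^k$ has no jump, and $\Dt v=g-g^k$. Put
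\begin{equation}\label{eq:Q}
\mathcal Q(v)=\nabla V(g^k+\Dt v)-\nabla V(g^k)-\Hs\Dt v .
\end{equation}
By \eqref{eq:equil} and Proposition \ref{prop:pred}(i),
\[
\Div\big(\Hs\Dt v+\mathcal Q(v)-f^k\big)=-h^k,\qquad|\mathcal Q(v)|\lesssim r^{-\delta}|\Dt v| .
\]
Choose a non-integer $t\in[s+\delta/2,s+\delta]$, and replace it by $t_*$ if it exceeds $t_*$. Lemma \ref{lem:transfer}, with $t_*<q<k+2$, gives
\[
\nabla\eta\in\Lc_s,\qquad\Dop\eta\in\Lc_t,\qquad\Dt v-\mP\partial_1\eta\in\Lc_t .
\]
The jump of $\eta$ has the form $(0,\mf')$. By Lemma \ref{lem:laurent}(a),
\[
g-g^k-\sum_{1\le j<t}\mP z^{-j}d_j\in\Lc_t,\qquad d_1=\tfrac1{2\pi}J^{-1}(0,\mf').
\]
The terms with $j\le s$ vanish, because $g-g^k\in\Lc_s$ and $\mP$ is injective. At most one term remains, and its index satisfies $j\le k+1$ and $t<j+\frac12$. If $j=1$, add $\mf'$ to $\mf$. If $j\ge2$, add $-d_j/(j-1)$ to $c_{j-1}$. By Proposition \ref{prop:pred}(iii), the new coefficients satisfy $g-g^k\in\Lc_t$. After finitely many steps we reach $t=t_*$. By uniqueness, the coefficients do not depend on $t_*$.

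To obtain a pointwise bound, apply \eqref{eq:diffeq} to $\Div(\nabla V(g)-\nabla V(g^k)-f^k)=-h^k$. Let $\As$ be as in \eqref{eq:A}, and let $\As^k$ be the same expression formed with $g^k$. Then
\[
\Div(\As\,\Dt\Dt_\mm v+f)=0,\qquad f=(\As-\As^k)\Dt_\mm g^k-\Dt_\mm f^k+(h^k)' .
\]
Since $|\As-\As^k|\lesssim|\Dt v|_{\rm loc}$ and $|\dd g^k|\lesssim r^{-2}$, we have $f\in\Lc_{t_*+1}$. Lemma \ref{lem:cacc} gives $\dd\Dt v\in\Lc_{t_*+1}$. Now Lemma \ref{lem:embed}, with $t_*$ close to $k+2$, gives \eqref{eq:main}. Summing along radial and circular paths gives the bound on $w-w^k-w_\infty$. This proves (i).

For (ii), apply (i) at order $K=k+j+1$. By uniqueness the coefficients up to order $k$ are unchanged. The remainder $g-g^K$ is $O(r^{-k-j-3+\eps})$, and trivially so are its differences. The function $g^K-g^k$ is smooth, with a differentiable expansion that starts in $\Pc_{k+2,k+1}$. This gives the bound on $\dd^j(g-g^k)$, and Proposition \ref{prop:pred}(ii) gives \eqref{eq:sharp}. \qed

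\subsection{Proof of Theorem \ref{thm:main}(iii)}
Let $t=k+\frac32$. We claim that for some radius $R_2$, every finitely supported $\varphi$ that vanishes on $B_{R_2}$ satisfies
\begin{equation}\label{eq:infsup}
\|\Dt\varphi\|_{2-t}\lesssim\mu(\varphi):=\sup_v\frac{\sum_\ell\Hs\Dt\varphi\cdot\Dt v}{\|\Dt v\|_t},
\end{equation}
where $v$ ranges over the non-zero finitely supported displacements.

By the Riesz representation theorem there is $f$ with $\|f\|_{2-t}\le\mu(\varphi)$ and $\sum(\Hs\Dt\varphi+f)\cdot\Dt v=0$ for all such $v$. So Lemma \ref{lem:transfer} applies to $\varphi$, with $h=0$, for all $R\ge R_1$, where $R_1$ depends only on the model. Let $R_2\ge10R_1$. On $\{r>R_1\}$ we obtain $\|\nabla\eta\|_{2-t}<\infty$ and
\[
\|\Dop\eta\|_{2-t}+\|\Dt\varphi-\mP\partial_1\eta\|_{2-t}\lesssim\mu(\varphi)+R_2^{-1}\|\Dt\varphi\|_{2-t},\qquad[\nabla\eta]_{R_1}\lesssim\mu(\varphi),
\]
with constants independent of $R_2$. The second bound controls the jump of $\eta$. Remove the jump by subtracting $(\log z)d_1$, whose gradient lies in $\Lc_{2-t}$ because $t>1$. Then subtract the mean over $A_{R_1}$, cut off in $A_{R_1}$ and apply Lemma \ref{lem:laurent}(b). The result is
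\[
\|\Dt\varphi\|_{2-t}\lesssim\mu(\varphi)+R_2^{-1}\|\Dt\varphi\|_{2-t},
\]
and \eqref{eq:infsup} follows for large $R_2$.

Let $\mathcal Y$ be the closure in $\|\cdot\|_t$ of the fields $\Dt v$ with $v$ finitely supported. Since the bonds connect the lattice, each element of $\mathcal Y$ is again of the form $\Dt v$. Let $L$ be a linear functional on the $\varphi$ above that is bounded with respect to $\|\Dt\varphi\|_{2-t}$. By \eqref{eq:infsup} and duality, the problem
\[
\sum_\ell\Hs\Dt v\cdot\Dt\varphi=L\varphi\quad\text{for all such }\varphi
\]
has a solution in $\mathcal Y$. The solution $\mathsf SL$ of least norm is linear in $L$, and its norm is $\lesssim\|L\|$.

Fix the coefficients, and with $\mathcal Q$ as in \eqref{eq:Q} put
\[
L_v\varphi=\sum_{|\ell|>R}\Big(\big(f^k-\mathcal Q(v)\big)\cdot\Dt\varphi+h^k\cdot\varphi_0\Big).
\]
We have $f^k\in\Lc_t$ and $h^k\in\Lc_{t+1}$. Hardy's inequality for $I\varphi_0$ and \eqref{eq:interp} give $\|\varphi_0\|_{1-t}\lesssim\|\Dt\varphi\|_{2-t}$. So $\|L_0\|\to0$ as $R\to\infty$. On the unit ball of $\mathcal Y$ we have $|\Dt v|\le|\ell|^{-1/2}$, so $\Dt v\mapsto L_v$ has Lipschitz constant $O(R^{-1/2})$ there. For large $R$, the map $\Dt v\mapsto\mathsf SL_v$ is thus a contraction of that ball. By Proposition \ref{prop:pred}(i), its fixed point gives a far-field equilibrium $w^k+v$. The strain of this equilibrium tends to zero and satisfies \eqref{eq:weighted}, so it has the prescribed coefficients. \qed

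\subsection{Proof of Corollary \ref{cor:source}}
Apply Theorem \ref{thm:main}(i) with $k=1$ to $w=u^0+u^\infty$. It gives
\[
\Dt u^\infty=g-e=g^1-e+O(r^{-3+\eps}).
\]
By \eqref{eq:Z} and Taylor's theorem, $e$ has a differentiable expansion with terms in $\Pc_{m,0}$, $m\ge1$. The terms of degree one of $g^1$ and $e$ agree, because $\Dt u^\infty\in\ell^2$. The term of degree two of $g^1$ lies in $\mP z^{-2}a_1\log r+\Pc_{2,0}$. This proves \eqref{eq:corrector}.

Both $\dd U^\infty$ and $p^\infty$ are components of $\Dt u^\infty$, which gives the upper bounds. The components $(\mm_i00)$ of $\mP y$ already determine $y$, and $|z^{-2}a_1|\simeq r^{-2}|a_1|$. This gives the lower bound. The last assertion follows from Theorem \ref{thm:main}(ii) with $k=0$, since $|\dd^j(g^0-e)|\lesssim r^{-j-2}$. \qed

\appendix

\section{Supplementary Proofs}\label{app}

We prove \eqref{eq:force}, following \cite{BH}. Let $\chi$ be a smooth radial function of compact support that equals $1$ near $0$, and put $\chi_R(\ell)=\chi(\ell/R)$. Test the force balance with the displacement that moves every atom at $\ell$ by $\chi_R(\ell)$ times a fixed vector. The core does not contribute, and
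\[
\sum_\ell\sum_{(\rho\alpha\beta)}\nabla V(g)_{\rho\alpha\beta}\,\Dt_\rho\chi_R=0 .
\]
Insert $\nabla V(g)=\nabla V(0)+\Hs\mP z^{-1}a_0+O(r^{-2+\eps})$ and let $R\to\infty$. The error term contributes $O(R^{-1+\eps})$. Let $A$ be the area of a lattice cell. The middle term gives a Riemann sum with limit
\[
A^{-1}\int(\partial_1\psi_0\,\partial_2\chi-\partial_2\psi_0\,\partial_1\chi)\,dX=A^{-1}\mf .
\]
For the first term we use $\sum_\ell(\chi_R(\ell+\rho)-\chi_R(\ell))=0$. Thus only bonds that cross $\Gamma$ contribute to $\sum_\ell\Dt_\rho\chi_R$, each with $-n\mb_1\partial_1\chi_R+O(R^{-2})$. If $\mb_1\neq0$, these bonds form a periodic family with $|\rho_2|/A$ bonds per unit length, and $n=-{\rm sign}\,\rho_2$. So $\sum_\ell\Dt_\rho\chi_R\to-\mb_1\rho_2/A$. Since $\sum\nabla V(0)_{\rho\alpha\beta}\,\rho_2=\nabla\bar W(0)e_2$, we obtain \eqref{eq:force}. \qed

\begin{thebibliography}{99}

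\bibitem{BBO} J.~Braun, M.~Buze, and C.~Ortner. The effect of crystal symmetries on the locality of screw dislocation cores. \emph{SIAM J. Math. Anal.}, 51:1108--1136, 2019.

\bibitem{BH} J.~Braun and T.~Hudson. On the linearised force balance condition in the analysis of atomistic dislocation models. arXiv:2609.39642, 2026.

\bibitem{BHO} J.~Braun, T.~Hudson, and C.~Ortner. Asymptotic expansion of the elastic far-field of a crystalline defect. \emph{Arch. Ration. Mech. Anal.}, 245, 2022. arXiv:2108.04765.

\bibitem{EOS} V.~Ehrlacher, C.~Ortner, and A.~V. Shapeev. Analysis of boundary conditions for crystal defect atomistic simulations. \emph{Arch. Ration. Mech. Anal.}, 222:1217--1268, 2016.

\bibitem{HO} T.~Hudson and C.~Ortner. Existence and stability of a screw dislocation under anti-plane deformation. \emph{Arch. Ration. Mech. Anal.}, 213, 2014. arXiv:1304.2500.

\bibitem{Kon} V.~A. Kondrat'ev. Boundary value problems for elliptic equations in domains with conical or angular points. \emph{Trudy Moskov. Mat. Obshch.}, 16:209--292, 1967.

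\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{OO} D.~Olson and C.~Ortner. Regularity and locality of point defects in multilattices. \emph{Appl. Math. Res. Express}, 2017(2):297--337, 2017.

\bibitem{OOWZ} D.~Olson, C.~Ortner, Y.~Wang, and L.~Zhang. Elastic far-field decay from dislocations in multilattices. arXiv:1910.12269.

\bibitem{SH} A.~Seeger and P.~Haasen. Density changes of crystals containing dislocations. \emph{Philos. Mag.}, 3:470--475, 1958.

\bibitem{Sinclair} J.~E. Sinclair, P.~C. Gehlen, R.~G. Hoagland, and J.~P. Hirth. Flexible boundary conditions and nonlinear geometric effects in atomic dislocation modeling. \emph{J. Appl. Phys.}, 49:3890--3897, 1978.

\bibitem{Stroh} A.~N. Stroh. Steady state problems in anisotropic elasticity. \emph{J. Math. and Phys.}, 41:77--103, 1962.

\bibitem{Ting} T.~C.~T. Ting. \emph{Anisotropic Elasticity: Theory and Applications}. Oxford University Press, 1996.

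\bibitem{WBWZ} X.~Wei, J.~Braun, Y.~Wang, and L.~Zhang. Higher-order boundary conditions for atomistic dislocation simulations. arXiv:2510.04751, 2025.

\bibitem{Widman} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.}, 5:299--308, 1971.

\bibitem{Willis} J.~R. Willis. Second-order effects of dislocations in anisotropic crystals. \emph{Internat. J. Engrg. Sci.}, 5:171--190, 1967.

\end{thebibliography}

\end{document}
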